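\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\mc}{\mathcal}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{The sharp threshold for rainbow connection number $r$\\ in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

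\begin{abstract}
The \emph{rainbow connection number} $\rc(G)$ is the least number of colours with which the edges of $G$ can be coloured so that any two vertices are the ends of a path with no repeated colour. For every fixed $r\ge3$ we determine the sharp threshold for ``$\rc(G)\le r$'' in the Erd\H{o}s--R\'enyi random graph. It is $(C_r\log n)^{1/r}/n^{1-1/r}$, where $C_r$ is given by an extremal problem that does not involve $n$. Heckel and Riordan showed that $r^{r-2}/(r-2)!$ is an upper bound for this constant, and conjectured that it is the true value. We prove their conjecture for $r=3$ and disprove it for all $r\ge650$; for large $r$ the true constant is exponentially smaller. We also show that for every $r\ge 3$ the threshold lies strictly above the one for diameter $r$.
\end{abstract}

\section{Introduction}

A path in an edge-coloured graph is \emph{rainbow} if its edges have distinct colours, and the colouring is a \emph{rainbow colouring} if there is a rainbow path between any two vertices. Following Chartrand, Johns, McKeon and Zhang \cite{CJMZ}, we write $\rc(G)$ for the \emph{rainbow connection number} of $G$, the least number of colours in a rainbow colouring.

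Our subject is the property
\[
 \mc R_r=\{G:\rc(G)\le r\}
\]
in the random graph $\Gnp$, for fixed $r$. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''. Logarithms are natural unless a base is shown, and $O^*(\cdot)$ hides a bounded power of $\log n$. A sequence $p^*$ is a \emph{sharp threshold} for an increasing property if, for each fixed $\epsilon>0$, the property fails whp when $p\le(1-\epsilon)p^*$ and holds whp when $p\ge(1+\epsilon)p^*$.

The order of the threshold for $\mc R_r$ is $(\log n)^{1/r}/n^{1-1/r}$. This is due to Caro, Lev, Roditty, Tuza and Yuster \cite{CLRTY} for $r=2$ and to He and Liang \cite{HL} in general. Since $\rc(G)\ge\diam(G)$, the sharp threshold $(2\log n)^{1/r}/n^{1-1/r}$ for diameter at most $r$, found by Bollob\'as \cite{Bol}, is a lower bound. Heckel and Riordan \cite{HR2} proved that it is attained for $r=2$, even in the sense of hitting times. For larger $r$ they predicted a different answer.

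\begin{conjecture}[Heckel and Riordan \cite{HR}]\label{conj}
For fixed $r\ge3$, the property $\mc R_r$ has the sharp threshold $(C\log n)^{1/r}/n^{1-1/r}$ with $C=r^{r-2}/(r-2)!$.
\end{conjecture}

The main theorem of \cite{HR} is the upper bound in this conjecture. To our knowledge it has not been improved, and no lower bound beyond the diameter threshold has been proved for any $r\ge 3$.

The conjectured constant comes from the uniformly random colouring, in which a path of length $r$ is rainbow with probability $r!/r^r$. It turns out that one must also allow the colour of an edge to depend on its ends. A \emph{pattern} with $r$ colours consists of a finite set of \emph{types}, with positive weights $\pi_a$ summing to $1$, and of a probability distribution $(W_1(a,b),\dots,W_r(a,b))$ on the colours for every two types $a,b$ (possibly equal), with $W_i(a,b)=W_i(b,a)$. Put
\[
 \mu(a,b)=\sum_{\sigma\in S_r}\ \sum_{x_1,\dots,x_{r-1}}\pi_{x_1}\cdots\pi_{x_{r-1}}\prod_{j=1}^rW_{\sigma(j)}(x_{j-1},x_j),\qquad\text{where }x_0=a,\ x_r=b.
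\]
This is the probability that a path of length $r$ with ends of types $a$ and $b$ is rainbow, if its inner vertices receive independent types from $\pi$ and its edges then receive independent colours from $W$. Let
\[
 \rho_r=\sup_{\text{patterns}}\ \min_{a,b}\ \mu(a,b)\qquad\text{and}\qquad C_r=\frac{r-1}{r\rho_r}.
\]

\begin{theorem}\label{main}
For every fixed $r\ge3$,
\[
 p^*(n)=\frac{(C_r\log n)^{1/r}}{n^{1-1/r}}
\]
is a sharp threshold for $\mc R_r$.
\end{theorem}

The pattern with one type and uniform colours gives $\rho_r\ge r!/r^r$, that is, $C_r\le r^{r-2}/(r-2)!$. So Theorem~\ref{main} contains the theorem of \cite{HR}, and Conjecture~\ref{conj} holds for a given $r$ exactly when this pattern is optimal.

\begin{theorem}\label{const}
The constants $\rho_r$ have the following properties.
\begin{enumerate}[(i)]
\item $\rho_3=2/9$. Hence Conjecture~\ref{conj} is true for $r=3$, and the sharp threshold for $\mc R_3$ is $(3\log n)^{1/3}/n^{2/3}$.
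\item $\rho_r\le1/4$ for all $r\ge3$. Hence, with (i), $C_r\ge3$ for all $r\ge3$.
\item $\rho_r\ge r^{-2}e^{r/50}\cdot r!/r^r>r!/r^r$ for all $r\ge650$. Hence Conjecture~\ref{conj} is false for all these $r$.
\end{enumerate}
\end{theorem}

In particular, diameter $r$ and rainbow connection number $r$ have different sharp thresholds for every $r\ge3$: if $p=(c\log n)^{1/r}/n^{1-1/r}$ with $2<c<C_r$, then whp the diameter is $r$ and the rainbow connection number is $r+1$. We do not evaluate $\rho_r$ for any $r\ge4$. For $4\le r<650$ we therefore only reduce Conjecture~\ref{conj} to the question of whether $\rho_r=r!/r^r$. The number $650$ has not been optimised.

The problem defining $\rho_r$ is a max--min relative of the anti-Ramsey multiplicity studied by De Silva, Si, Tait, Tun\c{c}bilek, Yang and Young \cite{DS}. They record the conjecture that in any $3$-colouring of $K_n$ at most a proportion $2/9+o(1)$ of the paths of length $3$ are rainbow, together with a flag algebra bound of about $0.22222241$. Our proof of (i) also proves this statement.

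\section{Proof of Theorem \ref{main}}

As $\mc R_r$ is increasing, we may fix $r\ge3$ and $c>0$ and take $G=(V,E)\sim\Gnp$ with $p=(c\log n)^{1/r}/n^{1-1/r}$. We must show that whp $\rc(G)>r$ if $c<C_r$, and whp $\rc(G)\le r$ if $c>C_r$. Throughout, $n$ is large and
\[
 d=np,\qquad m=nd,\qquad h=\frac{d^{r-1}}n=\frac{c\log n}{d}.
\]
Colourings use the colours $1,\dots,r$. A \emph{$k$-path} has $k$ edges, a path is \emph{short} if it has at most $r$ edges, and paths are \emph{independent} if no two share an inner vertex. For a coloured $G$, let $N(u,v)$ be the number of rainbow paths between $u$ and $v$, with $N(u,u)=0$. For a set $F$ of edges of $K_n$, let $Y(F)$ be the set of ordered pairs of distinct vertices not joined by a short path in $F$.

Most of the work is in the lower bound. As in the heuristic of \cite{HR}, the critical point is where the pairs without a rainbow path would begin to outnumber the edges. We show that if $c<C_r$, then in every colouring the pairs with \emph{few} rainbow paths outnumber the edges by a power of $n$. We then show that this never happens in a rainbow colouring.

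Section~\ref{prelim} collects probabilistic tools. Section~\ref{general} describes the typical graph and extracts a pattern from an arbitrary colouring of it. The two steps above are Lemmas~\ref{many} and~\ref{few}, proved in Sections~\ref{first} and~\ref{second}. Section~\ref{complete} combines them, and proves the upper bound by adapting the recolouring argument of \cite{HR}.

\subsection{Preliminaries}\label{prelim}

Besides the usual Chernoff bounds we use the following facts. For (i)--(iii) see \cite[Chapter 2]{JLR}, for (iv) see \cite[Theorem 5.6]{BLM}, and for (v) see \cite{FO} and \cite[Theorem 5.2]{LR}.

\begin{lemma}\label{tools}
\begin{enumerate}[(i)]
\item If $X$ is binomial and $k>0$, then $\Pb(X\ge k)\le(e\,\E X/k)^k$.
\item If $X$ is a function of independent variables, and changing the $i$th changes $X$ by at most $c_i$, then $\Pb(|X-\E X|\ge t)\le2\exp(-t^2/2\sum c_i^2)$.
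\item (Janson's inequality.) Let $X$ count the members of a family of subgraphs of $K_n$ that appear in $\Gnp$. Let $\Delta$ be the expected number of pairs of distinct members that both appear and share an edge. Then $\Pb(X=0)\le e^{-\E X+\Delta}$.
\item If $g$ is a standard Gaussian vector and $f$ is real and $\ell$-Lipschitz, then $\Pb(|f(g)-\E f(g)|\ge1)\le2e^{-1/(2\ell^2)}$.
\item If $np\ge\log n$, then whp the adjacency matrix $A$ of $\Gnp$ satisfies $\|A-\E A\|=O(\sqrt{np})$.
\end{enumerate}
\end{lemma}

We also need to know that nearly orthogonal random vectors are extremely unlikely to cancel. The proof uses the standard Gaussian linearisation of a square (the Hubbard--Stratonovich transformation).

\begin{lemma}\label{gauss}
For all $\epsilon,K>0$ there is an $\alpha>0$ such that the following holds for all $d\ge1$. Let $\phi_1,\phi_2,\dots$ be independent copies of a random vector $\phi$ in a Euclidean space, with $\|\phi\|\le1$ and $\E\langle\phi_1,\phi_2\rangle^2\le\alpha/d$. Then for every fixed vector $b$ and every $k\le2d$,
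\[
 \Pb\Big(\Big\|b+\sum_{j\le k}\phi_j\Big\|^2\le\sum_{j\le k}\|\phi_j\|^2-\epsilon d\Big)\le e^{-Kd}.
\]
\end{lemma}

\begin{proof}
Let $\beta=(K+3)/\epsilon$. The matrix $\Sigma=\E\phi\phi^T$ has $\tr\Sigma^2=\E\langle\phi_1,\phi_2\rangle^2\le\alpha/d$. Let $Q$ be the projection onto its eigenspaces with eigenvalue above $\sqrt\alpha/d$, and write $x'=x-Qx$. Then
\[
 \E\|Q\phi\|^2\le\frac{d}{\sqrt\alpha}\tr\Sigma^2\le\sqrt\alpha,\qquad \E\langle\phi',x\rangle^2\le\frac{\sqrt\alpha}{d}\|x\|^2\quad\text{for all }x.
\]
Define $Z(g)=\E_\phi\exp\big(\mathrm i\sqrt{2\beta}\langle g,\phi'\rangle+\beta\|\phi\|^2\big)$, and let $g$ be standard Gaussian. As $\E_ge^{\mathrm i\sqrt{2\beta}\langle g,x\rangle}=e^{-\beta\|x\|^2}$, we have
\begin{equation}\label{moment}
 \E\exp\Big(\beta\sum_j\|\phi_j\|^2-\beta\Big\|b'+\sum_j\phi_j'\Big\|^2\Big)=\E_g\Big[e^{\mathrm i\sqrt{2\beta}\langle g,b'\rangle}Z(g)^k\Big]\le\E_g|Z(g)|^k.
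\end{equation}
Now $|Z|\le e^\beta$, and $\E_gZ=\E e^{\beta\|Q\phi\|^2}$ lies between $1$ and $1+e^\beta\sqrt\alpha$. Moreover $Z$ is $\ell$-Lipschitz with $\ell^2=2\beta e^{2\beta}\sqrt\alpha/d$. For small $\alpha$, Lemma~\ref{tools}(iv) applied to the real and imaginary parts gives $\Pb(|Z|>4)\le4e^{-2\beta d}$. So \eqref{moment} is at most $4^{2d}+4\le e^{3d}$. Since $\|x'\|\le\|x\|$, Markov's inequality bounds the probability in the lemma by $e^{3d-\beta\epsilon d}=e^{-Kd}$.
\end{proof}

\subsection{General observations}\label{general}

\begin{lemma}\label{typical}
There is a constant $B\ge1$ such that whp $G$ has the following properties.
\begin{enumerate}[(G1)]
\item All degrees are $(1+o(1))d$.
\item Any two vertices $u,v$ are joined by at most $B$ paths of length less than $r$, and by at most $B\log n$ short paths. No edge, and no vertex other than $u$ and $v$, lies on more than $B$ of these short paths.
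\item The adjacency matrix $A$ has a unit eigenvector $\xi$ with all entries $(1+o(1))n^{-1/2}$ and eigenvalue $\lambda_1\sim d$. All other eigenvalues are at most $B\sqrt d$ in absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
(G1) follows from the Chernoff bounds. Two given vertices are joined by $k$ independent $j$-paths with probability at most $(d^j/n)^k/k!$. This is $o(n^{-2})$ if $j<r$ and $k=3r$, or if $j=r$ and $k=\lceil(8c+3)\log n\rceil$. For $j\ge2$, every $j$-path from $u$ to $v$ contains an inner vertex of a maximal independent family of such paths, and this vertex cuts it into two shorter paths. So (G2) follows by induction on $j$.

The eigenvalue bounds follow from Lemma~\ref{tools}(v). Finally $A^{2r}\one=\lambda_1^{2r}\langle\xi,\one\rangle\xi+x$ with $\|x\|=O(d^r\sqrt n)=o(d^{2r})$, and all entries of $A^{2r}\one$ are $(1+o(1))d^{2r}$. So the entries of $\xi$ are asymptotically equal (see \cite{Mit} for sharper bounds).
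\end{proof}

Call $G$ \emph{typical} if it satisfies (G1)--(G3). For $j\ge0$ put $R_j=A^j-\lambda_1^j\xi\xi^T$, so that $\|R_j\|=O(d^{j/2})$. We write $\|M\|_{\HS}^2$ for the sum of the squares of the entries of $M$.

\begin{lemma}\label{matrix}
Let $G$ be typical, let $j+k\le r-1$, and let $M$ be a symmetric non-negative $V\times V$ matrix. Then
\begin{equation}\label{hs}
 \|A^jMA^k\|_{\HS}^2=O\big(d^{j+k}\|M\|_{\HS}^2+d^{2(j+k)}\|M\one\|^2/n\big).
\end{equation}
If all row sums of $M$ are at most $1$, then at most $O(n\|M\|_{\HS}^2/h)$ entries of $A^jMA^k$ exceed $4h$.
\end{lemma}

\begin{proof}
We have
\[
 A^jMA^k=\lambda_1^k(A^jM\xi)\xi^T+\lambda_1^j\xi(R_kM\xi)^T+R_jMR_k.
\]
Here $\|M\xi\|^2=O(\|M\one\|^2/n)$ and $\|R_jMR_k\|_{\HS}^2=O(d^{j+k}\|M\|_{\HS}^2)$, which gives \eqref{hs}. Suppose the row sums are at most $1$. As $R_k\le A^k$ entrywise, every entry of each of the first two terms is at most $(1+o(1))h$. The third term has $O(d^{r-1}\|M\|_{\HS}^2/h^2)$ entries above $h$, and $d^{r-1}=nh$.
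\end{proof}

The next lemma is where $\rho_r$ enters the lower bound. Its proof is a spectral form of the weak regularity lemma of Frieze and Kannan \cite{FK}.

\begin{lemma}\label{regularity}
For every $\epsilon>0$ there is a $\kappa>0$ such that, for every colouring of a typical $G$, there are sets $S,T\subset V$ (possibly equal), each of size at least $\kappa n$, with
\[
 \sum_{(u,v)\in S\times T}N(u,v)\le c(\rho_r+\epsilon)|S||T|\log n.
\]
\end{lemma}

\begin{proof}
We work in $L^2(V)$ with the uniform probability measure. Let $M=A/d$, let $M_i$ be the part of $M$ coming from colour $i$, and let $\Pi$ be the projection onto the constants. By (G3), $\|M-\Pi\|=o(1)$ and
\[
 \tr M_i^{2r}\le\tr M^{2r}\le1+o(1)+nB^{2r}d^{-r}\le2.
\]
Fix a small $\alpha>0$. Each $M_i$ has at most $2\alpha^{-2r}$ eigenvalues of absolute value above $\alpha$. A corresponding unit eigenfunction $\psi$ satisfies $\alpha|\psi|\le M|\psi|$ pointwise, and $\Pi|\psi|\le1$. So truncating $\psi$ at $\pm1/\alpha$ changes it by $o(1)$ in norm.

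Fix $\alpha'>0$ much smaller than $\alpha^{2r+1}$. Round the truncated eigenfunctions to multiples of $\alpha'$, and partition $V$ into the boundedly many classes on which all of them are constant. Merge all classes of size less than $\kappa n$ into the largest class, and let $P$ be the projection onto the functions constant on the resulting classes $V_a$. If $\kappa$ is small enough, then $\|\psi-P\psi\|\le3\alpha'$ for each of our eigenfunctions. Hence $\|M_i-M_iP\|\le2\alpha$ and
\begin{equation}\label{approx}
 \|M_i-PM_iP\|\le4\alpha.
\end{equation}

Let $\pi_a=|V_a|/n$ and $f_a=\one_{V_a}/\pi_a$. Since $\|f_a\|$ is bounded, $\|Mf_a-\one\|=o(1)$. Thus $\langle f_a,Mf_b\rangle=1+o(1)$ and $\|M_if_a\|\le1+o(1)$. The pattern with weights $\pi_a$ and $W_i(a,b)=\langle f_a,M_if_b\rangle/\langle f_a,Mf_b\rangle$ therefore has
\begin{align*}
 \mu(a,b)&=\sum_\sigma\big\langle M_{\sigma(1)}f_a,\ (PM_{\sigma(2)}P)\cdots(PM_{\sigma(r-1)}P)M_{\sigma(r)}f_b\big\rangle+o(1)\\
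 &=\sum_\sigma\big\langle f_a,M_{\sigma(1)}\cdots M_{\sigma(r)}f_b\big\rangle+O(\alpha),
\end{align*}
by \eqref{approx} and since $r\ge3$; the implied constant depends only on $r$. The last sum is the number of rainbow walks of length $r$ from $V_a$ to $V_b$, divided by $c|V_a||V_b|\log n$. There are only $O(nd^{r-1})=o(n^2)$ shorter paths. Now take $S=V_a$ and $T=V_b$, where $\mu(a,b)\le\rho_r$.
\end{proof}

\subsection{The first main lemma}\label{first}

\begin{lemma}\label{many}
Let $0<\lambda<1-1/r$ and $\eta=(1-1/r-\lambda)/6$. Fix $\delta,\kappa\in(0,1)$ and $K>0$. Whp the following holds for every colouring of $G$, every $F\subset E$ with $|F|\le Km/\log n$, and all $S,T\subset V$ of size at least $\kappa n$. If $\sum_{S\times T}N(u,v)\le\lambda|S||T|\log n$, then
\[
 \sum_{(u,v)\in(S\times T)\cap Y(F)}\delta^{N(u,v)}\ge mn^\eta.
\]
\end{lemma}

This is what one would expect if $N(u,v)$ had a Poisson distribution. To prove it, we fix $v$ and regard each edge at $v$ as covering the vertices reached by rainbow paths that start with it. Lemma~\ref{gauss} shows that, on any set with many more than $d$ vertices, the variance of the covering multiplicity is at least roughly its mean. The failure probability is small enough for a union bound over all colourings. It follows that the generating function of the multiplicity is almost log-convex, which gives the bound.

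\begin{proof}
Set $z_0=\delta^{rB}/2$, $\sigma=z_0/(2r)$ and $\epsilon=\eta z_0^2/2$. Independently of $G$, place each vertex in $U$, $U'$ or $V_0$ with probabilities $\sigma$, $\sigma$ and $1-2\sigma$. Whp $|V_0|\ge n/2$.

Let $\Omega=V_0\times\{1,\dots,r\}$. Given a colouring $\chi$ and $\omega=(y,i)\in\Omega$, let $\Gamma(\omega)$ be the set of $u\in U$ joined to $y$ by a rainbow path in $G[V_0\cup\{u\}]$ that avoids colour $i$. For $v\in U'$ and $u\in U$ put
\begin{gather*}
 \Omega_v=\{(y,\chi(vy)):y\in V_0,\ vy\in E\},\qquad N'(u,v)=|\{\omega\in\Omega_v:u\in\Gamma(\omega)\}|,\\
 X_v=\{u\in S\cap U:(u,v)\in Y(F)\}.
\end{gather*}
Note that $N'(u,v)\le N(u,v)$. In Steps 1 and 2, ``whp'' refers to $G$ and the partition together.

\medskip\noindent\textbf{Step 1: a few edges cover little.}
We claim that for some constant $\epsilon'>0$, whp, for every colouring, every $v\in U'$, every $\Omega'\subset\Omega_v$ with $|\Omega'|\le\epsilon'd$, and every $X\subset U$ with $|X|\ge d\log n$,
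\begin{equation}\label{fewedges}
 \sum_{\omega\in\Omega'}|\Gamma(\omega)\cap X|\le2\epsilon|X|\log n.
\end{equation}
Condition on the partition and on $G-U$, which we may assume is a subgraph of a typical graph. Fix $v$ and a set $Q$ of at most $\epsilon'd$ of its neighbours in $V_0$. At most $2\epsilon'd^{r-1}$ vertices are within distance $r-2$ of $Q$ in $G[V_0]$. By (G2), each of them is within that distance of at most $B$ vertices of $Q$. The numbers of neighbours that the vertices $u\in U$ have in this set are independent binomials with mean at most $2\epsilon'c\log n$. If $\epsilon'$ is small, each exceeds $(\epsilon/B)\log n$ with probability at most $n^{-2}$, by Lemma~\ref{tools}(i). So $d$ of them do so with probability at most $n^{-d}$.

There are at most $n2^{2d}$ choices of $v$ and $Q$. Hence whp the left side of \eqref{fewedges} is always at most $\epsilon|X|\log n+dB\log n$, as required.

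\medskip\noindent\textbf{Step 2: the variance is at least roughly the mean.}
For $\Omega'\subset\Omega$ let $X_v(\Omega')=X_v\setminus\bigcup_{\omega\in\Omega'}\Gamma(\omega)$. Call $v\in U'$ \emph{regular} if, for every $\Omega'\subset\Omega_v$ with $|X_v(\Omega')|\ge d\log n$, a uniformly random $u\in X_v(\Omega')$ satisfies
\begin{equation}\label{var}
 \Var_uN'(u,v)\ge\E_uN'(u,v)-3\epsilon\log n.
\end{equation}
We claim that whp, for all $\chi$, $F$ and $S$, all but $o(n)$ vertices of $U'$ are regular.

Condition on the partition and on $G-U'$. We may assume that $|V_0|\ge n/2$ and that $G-U'$ is a subgraph of a typical graph, whose adjacency matrix we call $A$. Fix the colouring of $G-U'$, the set $S$, and $F$ as a set of at most $Km/\log n$ edges of $K_n$. There are $e^{O(m)}$ choices, and they determine all the sets $\Gamma(\omega)$ and $X_v$.

Let $K_1$ be any constant and let $L$ be a sufficiently large constant. For $X\subset U$ with $|X|\ge d\log n$, put
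\[
 \phi_\omega=\frac{\one_{\Gamma(\omega)\cap X}}{\sqrt{Lh|X|}}\in\mathbb R^X.
\]
Call $\omega$ \emph{heavy} if $\|\phi_\omega\|>1$, and \emph{light} otherwise. Let $\omega,\omega'$ be independent and uniform in $\Omega$. By (G1), $\Pb(u\in\Gamma(\omega))\le4h$, so $\omega$ is heavy with probability at most $4/L$. Also
\[
 \Pb\big(u,u'\in\Gamma(\omega)\big)\le\frac2n\sum_{j,k=1}^{r-1}A^{j+k}(u,u').
\]
By (G3), the $X\times X$ submatrix of $A^l$ has HS norm $O(d^l|X|/n+d^{l/2}|X|^{1/2})$. Therefore
\begin{equation}\label{inner}
 \E\langle\phi_\omega,\phi_{\omega'}\rangle^2=\frac{\sum_{u,u'\in X}\Pb(u,u'\in\Gamma(\omega))^2}{(Lh|X|)^2}=O\Big(h^2+\frac1{|X|}\Big)=o(1/d).
\end{equation}

For $\omega_1,\dots,\omega_k\in\Omega$ with $k\le2d$, let $f=\sum_j\one_{\Gamma(\omega_j)\cap X}$, and let $\bar f$ be its average over $X$. Call the sequence \emph{exceptional for $X$} if it has more than $\epsilon'd$ heavy terms, or if
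\begin{equation}\label{exceptional}
 \|f-\bar f\one_X\|^2\le\sum_{\omega_j\text{ light}}|\Gamma(\omega_j)\cap X|-\epsilon|X|\log n.
\end{equation}
Take the $\omega_j$ independent and uniform. The first alternative has probability at most $2^{2d}(4/L)^{\epsilon'd}\le e^{-2K_1d}$. For the second, condition on the positions and values of the heavy terms. The light terms are then independent and identically distributed, and \eqref{inner} still holds for them. Divide \eqref{exceptional} by $Lh|X|$, and apply Lemma~\ref{gauss} with parameters $\epsilon/(Lc)$ and $2K_1$, once for each of the at most $2m+1$ possible values of $\bar f$. Altogether, the sequence is exceptional with probability at most $e^{-K_1d}$.

Suppose that $G$ is typical, that \eqref{fewedges} holds, and that \eqref{var} fails for $v$ and $\Omega'$. Then $\Omega''=\Omega_v\setminus\Omega'$ is exceptional for $X_v(\Omega')$. So let $\mc B_v$ be the event that there are $\Omega',\Omega''\subset\Omega$, whose first coordinates are distinct neighbours of $v$, such that $\Omega''$ is exceptional for $X_v(\Omega')$. Then
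\[
 \Pb(\mc B_v)\le\sum_{j,k\ge0}\frac{(rnp)^j}{j!}\frac{(rnp)^k}{k!}e^{-K_1d}=e^{(2r-K_1)d}.
\]
The events $\mc B_v$ are independent, as $\mc B_v$ depends only on the edges from $v$ to $V_0$. For fixed $\kappa'>0$, the probability that at least $\kappa'n$ of them hold is at most $2^ne^{(2r-K_1)\kappa'm}$. For large $K_1$ this survives the union bound over our $e^{O(m)}$ choices, which proves the claim.

\medskip\noindent\textbf{Step 3: approximate log-convexity.}
Let $G$ be typical. Call $v\in U'$ \emph{useful} if $|X_v|\ge\sigma\kappa n/2$ and the average of $N'(u,v)$ over $X_v$ is at most $(\lambda+\eta)\log n$. We show that if $v$ is regular and useful, then $Z(z)=\sum_{u\in X_v}z^{N'(u,v)}$ satisfies
\begin{equation}\label{Zbound}
 Z(z_0)\ge dn^{3\eta}.
\end{equation}
Form $\Omega'$ by keeping each element of $\Omega_v$ independently with probability $1-z$. Let $S_0$, $S_1$ and $S_2$ be the sums of $1$, $N'$ and $N'(N'-1)$ over $u\in X_v(\Omega')$. Their expectations are $Z(z)$, $zZ'(z)$ and $z^2Z''(z)$. Using \eqref{var} when $S_0\ge d\log n$, and $N'\le B\log n$ otherwise, we always have
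\[
 S_2\ge S_1^2/S_0-3\epsilon S_0\log n-B^2d\log^3n,
\]
where $0/0=0$. By Cauchy--Schwarz, $\E(S_1^2/S_0)\ge(\E S_1)^2/\E S_0$. Hence
\[
 z^2(\log Z)''(z)\ge-4\epsilon\log n\qquad\text{whenever }Z(z)\ge dn^\eta.
\]
Also $(\log Z)'(1)\le(\lambda+\eta)\log n$. So if $z\in[z_0,1]$ and $Z(z)\ge dn^\eta$, then Taylor's theorem on $[z,1]$ gives $Z(z)\ge|X_v|n^{-\lambda-2\eta}\ge dn^{3\eta}$. As $Z$ is continuous and $Z(1)\ge dn^\eta$, this proves \eqref{Zbound}.

\medskip\noindent\textbf{Step 4: averaging over the partition.}
Whp $G$ is typical and such that the conclusion of Step 2 holds with conditional probability at least $3/4$. Fix such a $G$, and fix $\chi,F,S,T$ as in the lemma.

Almost all pairs lie in $Y(F)$. Indeed, if $x$ is the degree vector of $F$, then by (G1) and (G3) the number of walks of length $r$ in $F$ is at most
\[
 (2d)^{r-3}x^TAx=O\big(d^{r-3}(d|F|^2/n+d^{3/2}|F|)\big)=O(n^2/\log n),
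\]
and there are $o(n^2)$ shorter walks. By Markov's inequality, at least $\eta|T|/2$ vertices $v\in T$ satisfy $\sum_{u\in S}N(u,v)\le(\lambda+\eta/2)|S|\log n$. All but $o(n)$ of these have $(u,v)\in Y(F)$ for all but $o(n)$ vertices $u$. Since $N\le B\log n$, Lemma~\ref{tools}(ii) shows that with probability $1-o(1)$ a positive proportion of them lie in $U'$ and are useful. By \eqref{Zbound},
\begin{equation}\label{average}
 \E\sum_{v\in T\cap U'}\sum_{u\in X_v}z_0^{N'(u,v)}\ge mn^{2\eta}.
\end{equation}

On the other hand, by (G2) any $u,v$ are joined by at least $(N(u,v)-1)/(rB)$ independent rainbow paths of length at least $2$. Given $u\in U$ and $v\in U'$, each of these paths independently has all its inner vertices in $V_0$ with probability at least $1-2r\sigma$, and each path that does so contributes $1$ to $N'(u,v)$. As $z_0+2r\sigma=\delta^{rB}$, the conditional expectation of $z_0^{N'(u,v)}$ is at most $\delta^{N(u,v)-1}$. Together with \eqref{average}, this proves the lemma.
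\end{proof}

\subsection{The second main lemma}\label{second}

\begin{lemma}\label{few}
For all $\eta,\kappa>0$ there are $\delta\in(0,1)$ and $K>0$ such that whp the following holds. For every rainbow colouring of $G$ with $r$ colours there are $F\subset E$ with $|F|\le Km/\log n$ and $V^*\subset V$ with $|V^*|\ge(1-\kappa)n$ such that
\[
 \sum_{(u,v)\in(V^*\times V^*)\cap Y(F)}\delta^{N(u,v)}\le mn^\eta.
\]
\end{lemma}

We obtain $F$ by minimising a potential function, so that every edge of $F$ serves unusually many poorly connected pairs. Only a polynomially small proportion of all potential edges could do this. If we hide a few edges of $G$ at random, the rest of the coloured graph therefore reveals about $\log n$ bits of information on each hidden edge of $F$. But the colouring carries only $O(m)$ bits, so $|F|=O(m/\log n)$.

The difficulty is that hiding edges changes which pairs look poorly connected. We correct for this with a signed unbiased estimator, of the kind used in lossy population recovery \cite{DRWY,MS}. To control its variance we build $F$ in stages.

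\begin{proof}
We may assume that $\eta\le1/r$. Put $\zeta=\eta/4$ and $\gamma=\zeta/6$. Let $\delta<1/r$ be a small constant, to be fixed in Step 1, and let
\[
 t=4r^2h,\qquad\theta=6r\delta t.
\]
Let $D_i=n^{1-i\gamma}$ for $0\le i\le i^*$, where $i^*$ is the least integer with $D_{i^*}\le n^{1/r+2\zeta}$. Then $i^*\le1/\gamma$, and $1/(D_ih)$, $h$ and $1/d$ are all at most $n^{-\zeta}$.

\medskip\noindent\textbf{Step 1: the construction.}
Let $G$ be typical and fix a rainbow colouring. For $H\subset G$, $F\subset E$ and $u\ne v$, define
\[
 w_F^H(u,v)=\prod_P\big(\delta\,|E(P)\setminus F|\big),
\]
where $P$ runs over the rainbow $u$--$v$ paths in $H$, and let $w_F^H(u,u)=0$. This quantity lies in $[0,1]$ and can only decrease as $F$ or $H$ grows. Moreover $w^G_F\ge\delta^N$ on $Y(F)$, and $w^G_E=0$ because the colouring is rainbow.

Start with $F_0=\emptyset$ and $a^0_u=1$ for all $u\in V$. For $1\le i\le i^*$, let $(F_i,a^i)$ minimise
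\begin{equation}\label{potential}
 \frac1{D_i}\sum_{u,v}a_ua_vw^G_F(u,v)+\sum_u\log_2\frac1{a_u}+\theta|F|
\end{equation}
subject to $F_{i-1}\subset F\subset E$, $a_u\in\{1,\frac12,\frac14,\dots\}$ and $a_u\le a_u^{i-1}$. Define the symmetric matrix $\beta_i(u,v)=a^i_ua^i_vw^G_{F_i}(u,v)/D_i$. It has the following properties.
\begin{enumerate}[(a)]
\item All row sums of $\beta_i$ are at most $1$, and hence $\|\beta_i\|_{\HS}^2\le n/D_i$.
\item For $e\in E\setminus F_i$, the sum of $\beta_i$ over the pairs joined by a rainbow path through $e$ is $O(h)$.
\item For $i\ge1$ and $f\in F_i\setminus F_{i-1}$, the sum of $a^i_ua^i_vw^{G-f}_{F_i}(u,v)/D_i$ over the pairs joined by a rainbow path through $f$ is at least $6t$.
\end{enumerate}
For $i=0$, (a) and (b) follow from $\beta_0\le1/n$ and (G1). Let $i\ge1$. Halving $a_u$ lowers the first term of \eqref{potential} by the $u$th row sum and raises the second by $1$, which gives (a). Adding $e$ to $F_i$ multiplies each term of the sum in (b) by at most $1-1/r$, so that sum is at most $r\theta$. Removing $f$ from $F_i$ must raise the first term by at least $\theta$. It affects only the pairs in (c), and for these $w^G_{F_i\setminus\{f\}}\le r\delta\,w^{G-f}_{F_i}$. This gives (c).

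Comparing $(F_i,a^i)$ with $(E,a^{i-1})$, we see that the second term of \eqref{potential} grows by at most $\theta|E|\le24r^3c\delta n\log n$ at each stage. Hence
\begin{equation}\label{weights}
 \sum_u\log_2(1/a_u^i)\le24r^3c\gamma^{-1}\delta n\log n.
\end{equation}
Choose $\delta$ so small that this forces $V^*=\{u:a_u^{i^*}\ge n^{-\zeta}\}$ to have at least $(1-\kappa)n$ elements. By (a), the sum of $w^G_{F_{i^*}}$ over $V^*\times V^*$ is at most $n^{1+2\zeta}D_{i^*}\le mn^\eta$. So it remains to show that whp $|F_{i^*}|=O(m/\log n)$ for all rainbow colourings.

We bound $|F_i|$ by induction on $i$. Fix $i\ge1$, and write $F,a,D,\beta$ for the objects of stage $i$ and $F^-,\beta^-$ for those of stage $i-1$.

\medskip\noindent\textbf{Step 2: scores.}
Let $F^-\subset H\subset G$ and $x,y\in V$. A \emph{link} for $(x,y)$ in $H$ is a pair $\ell=(P,Q)$ of paths in $H$, where $P$ runs from $x$ to some $u$, $Q$ runs from $y$ to some $v$, and the two lengths sum to at most $r-1$. The paths may intersect and may have length $0$. Let $\Lambda^H_\ell$ be the set of edges outside $F^-$ that lie on $P$, on $Q$, or on a rainbow $u$--$v$ path in $H$. By (G2), $|\Lambda_\ell^H|=O(\log n)$. Put
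\[
 g_\ell(H)=\frac{a_ua_vw_F^H(u,v)}D,\qquad b_\ell^H=\frac{a_ua_vw_{F^-}^H(u,v)}D,
\]
and set $g_\ell(H)=0$ if $\ell$ is not contained in $H$. Define
\[
 s_H(x,y)=\sum_\ell g_\ell(H),\qquad q_H(x,y)=\sum_{\ell,\ell':\ \Lambda_\ell^H\cap\Lambda_{\ell'}^H\ne\emptyset}b^H_\ell b^H_{\ell'},
\]
where the sums are over links for $(x,y)$ in $H$. Both are symmetric in $x$ and $y$.

A rainbow path through $f=xy$ gives a link for $(x,y)$ or $(y,x)$ in $G-f$. So by (c),
\begin{equation}\label{high}
 s_{G-xy}(x,y)\ge3t\qquad\text{for all }xy\in F\setminus F^-.
\end{equation}
In contrast, $s_G\le\sum_{j+k\le r-1}A^j\beta A^k$ entrywise, so by (a) and Lemma~\ref{matrix},
\begin{equation}\label{low}
 s_G(x,y)\le t\qquad\text{for all but $O(n^{2-\zeta})$ pairs }(x,y).
\end{equation}
We shall also need the bound
\begin{equation}\label{qsum}
 \sum_{x,y}q_G(x,y)=O^*(n^{2-\zeta+2\gamma}h^2).
\end{equation}
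To prove it, write $\beta^-(\ell)=\beta^-(u,v)$ and note that $b^G_\ell\le n^\gamma\beta^-(\ell)$. Thus
\[
 q_G(x,y)\le n^{2\gamma}\sum_{e\in E\setminus F^-}\Big(\sum_{\ell:\ e\in\Lambda^G_\ell}\beta^-(\ell)\Big)^2.
\]
At the cost of a constant factor, we may fix the lengths $j,k$ of $P,Q$ and the role played by $e$. By symmetry there are two cases.

\emph{Case 1: $e$ lies on a rainbow $u$--$v$ path.} Let $M_e$ be the restriction of $\beta^-$ to the pairs joined by a rainbow path through $e$. The inner sum is at most $(A^jM_eA^k)(x,y)$. Each pair occurs for $O(\log n)$ edges $e$. So (a) and (b) give
\[
 \sum_e\|M_e\|_{\HS}^2=O^*(n/D),\qquad\sum_e\|M_e\one\|^2\le\sum_e(\one^TM_e\one)^2=O^*(nh).
\]
By \eqref{hs}, the total over $x$, $y$ and $e$ is $O^*(d^{r-1}n/D+d^{2r-2}h)$.

\emph{Case 2: $e$ is the $l$th edge of $P$, where $1\le l\le j$.} Given $x$ and $e$, there are at most $2B$ choices for the first $l$ edges of $P$, by (G2). If they end at $z$, then they contribute at most $(A^{j-l}\beta^-A^k)(z,y)$ to the inner sum. There are $O(d^l)$ paths of length $l$ ending at any $z$. By Cauchy--Schwarz and \eqref{hs}, the total over $x$, $y$ and $e$ is
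\[
 O\big(d^l\|A^{j-l}\beta^-A^k\|_{\HS}^2\big)=O(d^{r-1}n/D+d^{2r-3}).
\]

As $d^{r-1}=nh$, both totals are $O^*\big(n^2h^2(1/(Dh)+h+1/d)\big)$, which proves \eqref{qsum}.

\medskip\noindent\textbf{Step 3: estimating scores with some edges hidden.}
Let $\tau>0$ be a small constant. \emph{Hide} each edge of $G$ independently with probability $\tau$. Let $G_1$ be the graph of unhidden edges, and from now on let $H=G_1\cup F^-$. For a function $g$ on the graphs between $F^-$ and $G$, put
\[
 \hat g=(1-\tau)^{-|H\setminus F^-|}\sum_{F^-\subset H'\subset H}(-\tau)^{|H\setminus H'|}g(H'),
\]
where graphs are identified with their edge sets. This operation is a product of operations on the single edges outside $F^-$. For one edge, if $g_1$ and $g_0$ are the values with and without it, the operation returns $g_0$ when the edge is hidden and $(g_1-\tau g_0)/(1-\tau)$ otherwise. The mean of this is $g_1$. Hence $\E\hat g=g(G)$, and edges on which $g$ does not depend can be ignored. Write $\hat s(x,y)$ for $\hat g$ when $g(H')=s_{H'}(x,y)$.

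We claim that if $\tau$ is small enough, then for all $x,y$ (which we omit from the notation),
\begin{equation}\label{four}
 \E\hat s=s_G,\qquad\Var\hat s\le n^\gamma q_G,\qquad\E q_H\le n^\gamma q_G,\qquad\Pb(q_H\ge q_G/2)\ge1/2.
\end{equation}
The first statement has just been proved. Let $\ell$ be a link in $G$, let $\Lambda=\Lambda^G_\ell$, and let $L=\delta^{-B}$. The function $g_\ell$ depends only on the edges in $\Lambda$. Deleting one of them destroys at most $B$ rainbow $u$--$v$ paths, each of which contributes a factor of at least $\delta$ to $w_{F^-}^G(u,v)$. So $g_\ell(H')\le b^{H'}_\ell\le b^G_\ell L^{|\Lambda\setminus H'|}$. It follows that both $|\hat g_\ell|$ and $b^H_\ell$ are at most $b^G_\ell\Theta_\ell$, where
\[
 \Theta_\ell=L^{|\Lambda\setminus H|}\Big(\frac{1+\tau L}{1-\tau}\Big)^{|\Lambda\cap H|},\qquad
 \E\Theta_\ell^2=\Big(\tau L^2+\frac{(1+\tau L)^2}{1-\tau}\Big)^{|\Lambda|}\le n^\gamma
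\]
for small $\tau$. Since $\hat g_\ell$ and $\hat g_{\ell'}$ are independent when $\Lambda_\ell^G\cap\Lambda_{\ell'}^G=\emptyset$, and since $\Lambda^H_\ell\subset\Lambda^G_\ell$, Cauchy--Schwarz gives the second and third statements.

For the fourth, each pair $(\ell,\ell')$ counted in $q_G$ is witnessed by at most $4r$ edges, namely those of the two links and of at most two rainbow paths. If none of these is hidden, then the pair is counted in $q_H$, with at least the same weight. The expected weight of the other pairs is at most $4r\tau q_G$, so Markov's inequality applies. This proves \eqref{four}.

The proof of \eqref{four} used only the upper bounds in (G2). So, conditionally on an edge $f\notin F^-$ being hidden, \eqref{four} holds with $G-f$ in place of $G$.

Call a pair $\{x,y\}$ \emph{suspicious} if
\[
 \hat s(x,y)\ge2t\qquad\text{or}\qquad q_H(x,y)\ge n^{-\gamma}t^2/4.
\]
By \eqref{low}, \eqref{qsum}, \eqref{four} and the inequalities of Chebyshev and Markov, the expected number of suspicious pairs is $O^*(n^{2-\zeta+4\gamma})=O^*(n^{2-2\gamma})$.

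Now let $f=xy\in F\setminus F^-$, and condition on $f$ being hidden. If $q_{G-f}(x,y)\le n^{-\gamma}t^2/2$, then by \eqref{high} and Chebyshev's inequality $\hat s(x,y)\ge2t$ with probability at least $1/2$. Otherwise the last part of \eqref{four} applies. In either case $f$ is suspicious with conditional probability at least $1/2$. So the expected proportion of edges of $F\setminus F^-$ that are hidden and suspicious is at least $\tau/2$. Consequently, with probability at least $\tau/4-o(1)$ over the hiding,
\begin{equation}\label{event}
 \begin{gathered}
 \text{there are at most $n^{2-\gamma}$ suspicious pairs,}\\
 \text{and at least $\tau|F\setminus F^-|/4$ of them are hidden edges.}
 \end{gathered}
\end{equation}

\medskip\noindent\textbf{Step 4: counting.}
Suppose, by induction, that whp $|F^-|\le K'm/\log n$ for all rainbow colourings. The set of suspicious pairs is determined by $G_1$ and the following data: $F^-$ as a set of edges of $K_n$, the colouring of $H$, the set $F\cap H$, and the vector $a$. Given $G_1$ with at most $m$ edges, there are at most $e^{K''m}$ possibilities for these data, for some constant $K''$; here we use \eqref{weights} to count the vectors $a$.

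Now regard $G$ as random, and condition on $G_1$. Each non-edge of $G_1$ is a hidden edge independently, with probability $\tau p/(1-p+\tau p)\le p$. Let $k=\lceil K_1m/\log n\rceil$, where $K_1=4K''/\gamma$. By Lemma~\ref{tools}(i), a fixed set of at most $n^{2-\gamma}$ pairs contains $k$ hidden edges with probability at most
\[
 (en^{2-\gamma}p/k)^k\le n^{-\gamma k/2}\le e^{-2K''m}.
\]
So whp no choice of the data yields a set of at most $n^{2-\gamma}$ pairs containing $k$ hidden edges.

Let $\pi$ be the probability that $G$ is typical and has a rainbow colouring with $|F^-|\le K'm/\log n$ and $|F\setminus F^-|\ge4k/\tau$. For each such $G$, choose one such colouring before hiding any edges. Then \eqref{event} shows that $(\tau/4-o(1))\pi=o(1)$. Thus $\pi=o(1)$, which completes the induction.
\end{proof}

\subsection{Completing the proof}\label{complete}

\noindent\textbf{The lower bound.}
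Let $c<C_r$. Choose $\epsilon\in(0,1/2)$ with
\[
 \lambda=\frac{c(\rho_r+\epsilon)}{(1-\epsilon)^2}<1-\frac1r.
\]
Take $\kappa$ from Lemma~\ref{regularity} and $\eta$ from Lemma~\ref{many}. Take $\delta$ and $K$ from Lemma~\ref{few}, applied with $\eta/2$ and $\epsilon\kappa$. Whp $G$ is typical and satisfies the conclusions of Lemma~\ref{few} and of Lemma~\ref{many}, the latter with $\kappa/2$ in place of $\kappa$.

Suppose that such a $G$ has a rainbow colouring with $r$ colours. Take $S,T$ from Lemma~\ref{regularity} and $F,V^*$ from Lemma~\ref{few}. Intersecting with $V^*$ removes at most a proportion $\epsilon$ of $S$ and of $T$. So Lemma~\ref{many} applies to $F$, $S\cap V^*$ and $T\cap V^*$, and the sum in Lemma~\ref{few} is at least $mn^\eta$. But it is at most $mn^{\eta/2}$, a contradiction. Hence whp $\rc(G)>r$.

\medskip\noindent\textbf{The upper bound.}
Let $c>C_r$. Then $c>2$ by Theorem~\ref{const}(ii), whose proof is independent of this section. We follow the method of Heckel and Riordan \cite{HR}, starting from a pattern instead of the uniform colouring, and using Janson's inequality in place of their exploration argument.

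\begin{lemma}\label{janson}
Fix $\rho>0$ and positive integers $L,M$. Let $Z$ be a set of at most $M$ vertices containing $L$ distinct pairs $\{x_i,y_i\}$. For each $i$, let $\mc P_i$ be a family of at least $(\rho-o(1))n^{r-1}$ $r$-paths from $x_i$ to $y_i$ in $K_n$ with no inner vertex in $Z$. Then the probability that, for every $i$, the graph $G$ contains fewer than $M$ independent members of $\mc P_i$ is at most $n^{-Lc\rho+o(1)}$.
\end{lemma}

\begin{proof}
If the event holds, then a maximal independent family $\mc I$ of members of $\mc P=\bigcup\mc P_i$ in $G$ has fewer than $LM$ paths. The expected number of independent families of such a size is $O^*(1)$. Fix $\mc I$, and let $X$ count the members of $\mc P$ in $G$ with no inner vertex on $\mc I$. Then $X$ is independent of the presence of $\mc I$, maximality means that $X=0$, and $\E X\ge(Lc\rho-o(1))\log n$. Two distinct members of $\mc P$ that share $k\ge1$ edges share at least $k$ inner vertices. So
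\[
 \Delta=O\Big(\log n\sum_{k=1}^{r-1}n^{r-1-k}p^{r-k}\Big)=O^*(1/d),
\]
and Lemma~\ref{tools}(iii) completes the proof.
\end{proof}

Choose a pattern with $\min\mu(a,b)=\rho$, where $c\rho>1-1/r$. Give type $a$ to $\pi_an+O(1)$ vertices, and colour the edges of $K_n$ independently according to $W$. The expected number of rainbow $r$-paths between two given vertices is at least $(\rho-o(1))n^{r-1}$. Recolouring an edge changes this number by $O(n^{r-2})$ if the edge meets one of the two vertices, and by $O(n^{r-3})$ otherwise. By Lemma~\ref{tools}(ii), we can fix a colouring of $K_n$ in which every pair is joined by at least $(\rho-o(1))n^{r-1}$ rainbow $r$-paths. Let $G$ inherit it.

Fix an integer $L$ with $L(c\rho-1+1/r)>2$, and let $M=2rL$. As in \cite{HR}, a pair is \emph{dangerous} if $G$ has fewer than $M$ independent rainbow $r$-paths joining it. Since $c>2$, Lemma~\ref{janson} for a single pair and all paths shows that whp every pair is joined by $M$ independent $r$-paths.

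An \emph{obstruction} consists of independent $r$-paths $P_1,\dots,P_L$ with common ends, and $r$-paths $Q_1,\dots,Q_L$ joining distinct dangerous pairs, such that $Q_i$ shares an edge with $P_i$ for each $i$. The union of these paths has $k+2$ vertices, where $k\le2(r-1)L$. It stays connected when we delete one edge from each of $P_2,\dots,P_L$, so it has at least $k+L$ edges. Apply Lemma~\ref{janson} to the rainbow paths, with $Z$ the vertex set of the union. The event in that lemma is independent of the edges inside $Z$. Hence the expected number of obstructions is at most
\[
 n^{2+o(1)}(d^{2r-2}p)^Ln^{-Lc\rho}=n^{2-L(c\rho-1+1/r)+o(1)}=o(1).
\]
Assume that there are none.

Suppose we have \emph{reserved} one $r$-path for each of some dangerous pairs. Then among any $M$ independent $r$-paths with common ends, one has no reserved edge. Otherwise, as each reserved path shares an edge with at most $r$ of them, we could greedily match $L$ of them with distinct reserved paths and obtain an obstruction. So we can reserve edge-disjoint $r$-paths for all the dangerous pairs in turn, and recolour each of these paths to be rainbow. By the same observation, every other pair has a rainbow path with no reserved edge. Hence whp $\rc(G)\le r$. \qed

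\section{Proof of Theorem \ref{const}}

Given a pattern, let $x_0,\dots,x_r$ be independent types with distribution $\pi$. Given these, let $\chi_1,\dots,\chi_r$ be independent colours, with $\chi_j$ drawn from $W(x_{j-1},x_j)$. Let $\bar\mu$ be the probability that the colours are distinct. This is an average of the numbers $\mu(a,b)$, so $\min\mu(a,b)\le\bar\mu$.

\subsection{Upper bounds}

For (i), identify the three colours with the complex cube roots of unity. The indicator of the event that $\chi_1,\chi_2,\chi_3$ are distinct equals
\[
 \frac29-\frac29\operatorname{Re}\big(\chi_1\overline{\chi_2}+\chi_2\overline{\chi_3}+\chi_1\overline{\chi_3}\big)+\frac49\operatorname{Re}(\chi_1\chi_2\chi_3),
\]
as one checks in the cases of one, two and three different values. Let $z(x)=\E(\chi_1\mid x_1=x)$. Then
\[
 \E\chi_1\overline{\chi_2}=\E\chi_2\overline{\chi_3}=\E|z|^2,\qquad\E\chi_1\overline{\chi_3}=|\E z|^2\ge0,
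\]
and
\[
 |\E\chi_1\chi_2\chi_3|=|\E z(x_1)\chi_2z(x_2)|\le(\E|z|)^2\le\E|z|^2.
\]
Hence $\bar\mu\le2/9$, and the uniform pattern attains this value. Viewing a colouring of $K_n$ as a pattern with $n$ types gives the statement from \cite{DS} mentioned in the introduction.

For (ii), let $w_i(x)=\Pb(\chi_1=i\mid x_1=x)$. Condition on $x_1,\dots,x_{r-1}$ and $\chi_2,\dots,\chi_{r-1}$. If these colours are distinct and miss $i$ and $j$, then all $r$ colours are distinct with probability
\[
 w_i(x_1)w_j(x_{r-1})+w_j(x_1)w_i(x_{r-1})\le\frac12\sum_{k\ne\chi_2}w_k(x_1)^2+\frac12\sum_{k\ne\chi_{r-1}}w_k(x_{r-1})^2.
\]
Otherwise the probability is $0$. Taking expectations,
\[
 \bar\mu\le\E\sum_kw_k^2(1-w_k)\le\frac14\,\E\sum_kw_k=\frac14.
\]

\subsection{A pattern that beats the uniform colouring}

The idea is to attach two colours to each of many rare types, so that the two tend to appear together on a path. Let $r\ge650$, and put
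\[
 s=r-2,\qquad k=\lfloor s/8\rfloor,\qquad\kappa=k/s\in[0.12,0.125],\qquad l=s-2k.
\]
We first define a pattern with $s$ colours. Type $0$ has weight $1-\kappa$, and each of the types $1,\dots,k$ has weight $1/s$. Each type $j\ge1$ has two colours of its own, and an edge between types $0$ and $j$ receives one of these uniformly at random. Every other edge receives one of the remaining $l$ colours uniformly at random.

Consider the sequences $x_0,\dots,x_s$ that begin and end with $0$, contain each non-zero type exactly once, and have no two consecutive non-zero terms. There are $\binom{s-k}kk!$ of them. Each has probability $s^{-k}(1-\kappa)^{s+1-k}$, and gives distinct colours with probability $2^{-k}l!/l^l$. Thus
\[
 \bar\mu\ge(s-k)!\,(2s)^{-k}(1-\kappa)^{s+1-k}\,l^{-l}.
\]
Since $j!\,e^j/j^{j+1/2}$ is decreasing in $j$, we have $(s-k)!\ge s!\,e^k(s-k)^{s-k+1/2}/s^{s+1/2}$. Hence
\[
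 \bar\mu\ge\frac{s!}{s^s}(1-\kappa)^{3/2}e^{s\varphi(\kappa)},
\]
where
\[
 \varphi(\kappa)=\kappa(1-\log2)+2(1-\kappa)\log(1-\kappa)-(1-2\kappa)\log(1-2\kappa).
\]
The function $\varphi$ is concave, and both $\varphi(0.12)$ and $\varphi(0.125)$ equal $0.0204\ldots$. So $\varphi(\kappa)>1/50$.

To make the pattern work for all types of the ends, we add two new colours. Every edge receives each new colour with probability $1/r$, and otherwise follows the rule above. A path of length $r$ is rainbow if its first and last edges receive the two new colours and its $s$ middle edges receive distinct old ones. So for all $a,b$,
\[
 \mu(a,b)\ge\frac2{r^2}\Big(\frac sr\Big)^s\bar\mu\ge2\Big(\frac78\Big)^{3/2}e^{s/50}\,\frac{s!}{r^r}\ge\frac{e^{r/50}}{r^2}\cdot\frac{r!}{r^r}.
\]
Finally, $e^{r/50}/r^2$ is increasing for $r\ge100$, and $e^{13}>650^2$. This proves (iii). \qed

\end{document}
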